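\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\cok}{cok}
\DeclareMathOperator{\wt}{wt}

\title{Sharp thresholds for cokernels of partially random $p$-adic matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix a prime $p$ and $0<\eps\le 1-1/p$. We consider $n\times(n+u)$ matrices over $\Z_p$ with independent entries, some $\eps$-balanced and the rest arbitrary, and prove three necessary and sufficient conditions for Cohen--Lenstra universality of the cokernel. First, one can allow $a_n\ge1$ arbitrary entries per column and $b_n\ge1$ per row if and only if $n-a_n-b_n\to\infty$. Rajagopal had required this difference to grow linearly, and our improvement extends to his model with dependent entries. Second, a balanced band $|i-j|\le w_n$ suffices if and only if $np^{-w_n}\to0$ and $n(1-\eps)^{2w_n}\to0$, where the previous requirement was $w_n\ge\log(n)^{1+\delta}$. Third, some set of at most $nd_n$ balanced entries suffices if and only if $n(1-\eps)^{d_n}\to0$. The last result implies a conjecture of Kang--Lee--Yu.
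\end{abstract}

\maketitle

\section{Introduction}

For a prime $p$ and an integer $u\ge0$, Cohen and Lenstra \cite{CL84} introduced the probability measure
\[
\mu_u(B)=\frac{\prod_{k=1}^\infty(1-p^{-k-u})}{|B|^u|\Aut(B)|}
\]
on finite abelian $p$-groups $B$. They conjectured that for odd $p$ it governs the $p$-parts of the class groups of imaginary ($u=0$) and real ($u=1$) quadratic fields. Friedman and Washington \cite{FW89} obtained $\mu_0$ as the limiting law of the cokernel of a Haar-random square matrix over $\Z_p$, and Wood later showed that the distribution of the entries hardly matters.

Throughout, we fix $p$, $u$ and $0<\eps\le1-1/p$. We say that a sequence of random $n\times(n+u)$ matrices $M(n)$ over $\Z_p$ has \emph{Cohen--Lenstra limit} if $\P(\cok(M(n))\simeq B)\to\mu_u(B)$ for every finite abelian $p$-group $B$.

\begin{definition}
A random element of $\Z_p$ is \emph{$\eps$-balanced} if no residue class modulo $p$ has probability greater than $1-\eps$. It is \emph{$\eps$-degenerate} if some class does.
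\end{definition}

\begin{theorem}[Wood \cite{Wood19}]\label{thmWood}
If the entries of $M(n)$ are independent and $\eps$-balanced, then $M(n)$ has Cohen--Lenstra limit.
\end{theorem}

Kang--Lee--Yu \cite{KLY24}, M\'esz\'aros \cite{M24} and Rajagopal \cite{R26} have studied how much of this randomness can be removed. We find the exact thresholds in the settings of \cite{R26}. Section \ref{sectindependent} states the results for independent entries, and Section \ref{sectdependent} allows dependence.

\subsection{Matrices with independent entries}\label{sectindependent}

Rajagopal \cite[Theorem 1.4]{R26} proved that Theorem \ref{thmWood} survives $\alpha n$ degenerate entries per column and $\beta n$ per row, for constants with $\alpha+\beta<1$. The linear gap turns out to be unnecessary.

\begin{theorem}\label{mainthm}
For sequences of positive integers $a_n$ and $b_n$, the following are equivalent.
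\begin{enumerate}
\item $n-a_n-b_n\to\infty$.
\item Every sequence $M(n)$ with independent entries, of which at most $a_n$ in each column and at most $b_n$ in each row are $\eps$-degenerate, has Cohen--Lenstra limit.
\end{enumerate}
\end{theorem}

For example, $n/2+\log\log n$ balanced entries in each row and column of a square matrix are enough, wherever they are placed. Conditions of the form (1) were known to suffice when the degenerate entries are zeros forming a staircase with a bounded number of steps \cite[Theorem 1.7]{KLY24}. The necessity of (1) for $u=0$ is contained in \cite[Proposition 2.3]{KLY24}.

Far fewer balanced entries are needed if we may choose their positions.

\begin{definition}
A \emph{pattern} is a set $Z\subseteq[n]\times[n+u]$. A random matrix is \emph{balanced on $Z$} if its entries are independent and those indexed by $Z$ are $\eps$-balanced. A sequence of patterns $Z_n$ is \emph{$\eps$-universal} if every sequence of matrices $M(n)$ balanced on $Z_n$ has Cohen--Lenstra limit.
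\end{definition}

M\'esz\'aros \cite{M24} showed that a square matrix with Haar entries on the band $|i-j|\le w_n$ and zeros elsewhere has Cohen--Lenstra limit exactly when $np^{-w_n}\to0$. Rajagopal \cite[Theorem 1.5]{R26} showed that, for $u=0$, the band is $\eps$-universal once $w_n\ge\log(n)^{1+\delta}$ for some $\delta>0$. We locate the critical width up to its additive term.

\begin{theorem}\label{thmband}
The bands $Z_n=\{(i,j):|i-j|\le w_n\}$ are $\eps$-universal if and only if
\[
np^{-w_n}\to0\qquad\text{and}\qquad n(1-\eps)^{2w_n}\to0.
\]
\end{theorem}

Thus the Haar threshold is valid for all $\eps$-balanced entries precisely when $(1-\eps)^2\le1/p$. For smaller $\eps$, the threshold is set by the appearance of zero rows. When $\eps=1/2$, for instance, the critical width is $\log_p n$ for $p\le3$ and $\log_4n$ for $p\ge5$.

Finally, we ask how small an $\eps$-universal pattern can be. For $u=0$, the answer was known to lie between $n\log_pn$ \cite[Theorem 4.1]{KLY24} and $n\log(n)^{1+\delta}$ \cite{R26}, and Rajagopal suggested that its order might be $n\log n$.

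\begin{theorem}\label{thmminimal}
Let $d_n$ be positive real numbers. There is an $\eps$-universal sequence of patterns with $|Z_n|\le nd_n$ if and only if $n(1-\eps)^{d_n}\to0$, that is,
\[
d_n-\frac{\log n}{\log(1/(1-\eps))}\to\infty.
\]
\end{theorem}

This is new even for Haar entries. Kang--Lee--Yu \cite[Conjecture 1.4]{KLY24} conjectured that whenever $N_n\le n^2$ and $N_n/n-\log_pn\to\infty$, there are square matrices with Cohen--Lenstra limit having exactly $N_n$ independent Haar entries and zeros elsewhere. They proved a version for the $\Z/p\Z$-moment, and the bands of \cite{M24} use about twice the conjectured number of entries. Enlarging a pattern preserves $\eps$-universality, so the conjecture follows from Theorem \ref{thmminimal} with $u=0$ and $\eps=1-1/p$.

In all three theorems, necessity is witnessed by matrices whose degenerate entries are zero. The theorems concern the whole class of $\eps$-balanced distributions for a fixed $\eps$. For the different regime in which all entries are balanced but $\eps$ tends to $0$, see \cite{JLY26,LP26}.

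\subsection{Matrices with dependent entries}\label{sectdependent}

We prove the sufficiency in Theorem \ref{mainthm} for the following model.

\begin{itemize}
\item[$(\star)$] The columns of $M$ are
\[
M_j=c_j+\sum_{l=1}^{n_j}\xi_{jl}v_{jl}\qquad(1\le j\le n+u).
\]
For each $j$, the vectors $v_{jl}\in\Z_p^n$ are deterministic, and their reductions modulo $p$ form a basis of a subspace $W_j\subseteq\F_p^n$. The $\xi_{jl}$ are independent and $\eps$-balanced. The family $(c_j)_j$ of vectors in $\Z_p^n$ has any joint distribution and is independent of the family $(\xi_{jl})_{j,l}$.
\end{itemize}

This includes the model of \cite{R26}, in which the columns are independent and $A_jM_j$ has independent entries for some $A_j\in\GL_n(\Z_p)$. Indeed, expand $M_j$ in the columns of $A_j^{-1}$ and collect the degenerate terms in $c_j$.

\begin{theorem}\label{thmdependent}
Let $a_n,b_n$ be positive integers with $n-a_n-b_n\to\infty$. Let $M(n)$ satisfy $(\star)$ with $\dim W_j\ge n-a_n$ for all $j$. Suppose that $\F_p^n$ has a basis $g_1,\ldots,g_n$ such that each $g_i$ lies in $W_j$ for all but at most $b_n$ values of $j$. Then $M(n)$ has Cohen--Lenstra limit.
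\end{theorem}

This contains \cite[Theorem 1.6]{R26}, where $n-a_n-b_n$ is again assumed to grow linearly. Taking the $v_{jl}$ and $g_i$ to be standard basis vectors gives the implication (1)$\Rightarrow$(2) of Theorem \ref{mainthm}.

\subsection{Methods and outline}

The proofs in \cite{Wood19,M24,R26} compute the expected number of surjections from the cokernel onto every finite abelian $p$-group. We only count vectors over $\F_p$. Section \ref{sectreduction} gives two ways of passing from such counts to the cokernel over $\Z_p$. The first exposes the last few columns after all the others, an idea used by Maples \cite{Maples} and Nguyen--Wood \cite{NW22}. The second takes a Schur complement, which only translates the entries that have not been examined. A block elimination of this kind appears for Haar entries in \cite[Proposition 2.3]{KLY24}. The principle that the reduction modulo $p$ should control the cokernel was put forward, for Haar matrices with prescribed zeros, by Jang--Kaplan--Lee--Yu \cite{JKLY26}.

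Section \ref{sectdense} proves Theorem \ref{thmdependent}. Its weights are the $\Z/p\Z$ case of Wood's codes \cite{Wood19} as adapted in \cite{R26}, and its greedy covering step is modeled on \cite[Lemma 5.3]{R26}. Section \ref{sectband} treats bands by following the corank down the diagonal; compare \cite{M25} for block bidiagonal matrices. Section \ref{sectsparse} constructs the patterns of Theorem \ref{thmminimal}. Section \ref{sectnecessity} proves the three necessity statements.

\section{Reduction modulo \texorpdfstring{$p$}{p}}\label{sectreduction}

\subsection{Notation and conventions}

Put $m=n+u$ and $[n]=\{1,\ldots,n\}$. The letters $C,c$ denote positive constants which depend only on $p,u,\eps$ and may change between occurrences. For a vector $z$ over $\F_p$, let $|z|$ be its number of nonzero coordinates, and let $z_{[s,t]}$ be its restriction to those indices that lie in $[s,t]$. Ranks, coranks and linear independence always refer to reductions modulo $p$, as do products with vectors over $\F_p$. Set
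\[
\gamma=\max\{1-\eps,p^{-1/2}\},\qquad \rho=e^{-\eps/p^2},\qquad
\theta(0)=1,\qquad\theta(h)=\min\{\gamma,\,p^{-1}+\rho^h\}\quad(h\ge1).
\]
The function $\theta$ is nonincreasing, is greater than $1/p$, and tends to $1/p$.

If a limit holds for every sequence of matrices chosen from given classes, then it holds uniformly over those classes, as one sees by choosing a nearly worst matrix for each $n$.

\subsection{Sums of balanced variables}

We use the following estimate \cite[Lemma 4.2]{Wood17}: if $q$ is a power of $p$, $\zeta\ne1$ is a $q$th root of unity, and $\xi$ is $\eps$-balanced, then
\begin{equation}\label{eqfourier}
|\E\zeta^{\xi}|\le e^{-\eps/q^2}.
\end{equation}

\begin{lemma}\label{lemmabasic}
\leavevmode
\begin{enumerate}
\item[(a)] A sum of independent random elements of $\F_p$, at least $h\ge1$ of which are nonzero multiples of $\eps$-balanced variables, takes any given value with probability at most $\min\{1-\eps,\theta(h)\}$.
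\item[(b)] There is $\tau>0$ such that, for all $d$, at most $\gamma^{-d/4}$ vectors $z\in\F_p^d$ have $|z|\le\tau d$.
\item[(c)] For $1\le b\le d$,
\[
p^{-d}\sum_{z\in\F_p^d}\big(p\,\theta(|z|)\big)^b\le1+p^{b-d}+Ce^{-cd}.
\]
In particular, $\sum_{z\in\F_p^d}\theta(|z|)^d\le C$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), conditioning on all summands but one gives the bound $1-\eps$, and Fourier inversion with \eqref{eqfourier} gives the bound $p^{-1}+\rho^h$. The count in (b) is at most $y^{-\tau d}(1+py)^d$ for any $0<y<1$; choose $y$ small and then $\tau$ small. In (c), the zero vector contributes $p^{b-d}$. As $p\gamma>1$, the vectors with $1\le|z|\le\tau d$ contribute at most $p^{-d}\gamma^{-d/4}(p\gamma)^d=\gamma^{3d/4}$. The others contribute at most $(1+p\rho^{\tau d})^d\le1+Ce^{-cd}$.
\end{proof}

\subsection{A first moment criterion}

For $M$ as in $(\star)$ and $x\in\F_p^n$, define
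\[
\wt_j(x)=\#\{l:x\cdot v_{jl}\ne0\},\qquad f_j(x)=p\,\theta(\wt_j(x))>1,\qquad
\Delta=p^{-n}\sum_{x\ne0}\Big(\prod_{j=1}^mf_j(x)-1\Big).
\]

\begin{proposition}\label{propcriterion}
If $M(n)$ satisfies $(\star)$ and $\Delta\to0$, then $M(n)$ has Cohen--Lenstra limit.
\end{proposition}

\begin{proof}
Our bounds will not involve the $c_j$, so we condition on them. Fix $B$, and let $q$ be a power of $p$ larger than the exponent of $B$. Then $\cok(M)\simeq B$ if and only if $\cok(M)\otimes\Z/q\Z\simeq B$. Fix positive integers $t$ and $D$. For $n>t$, let $M'$ consist of the first $n-t$ columns of $M$, and let $L=\{x\in\F_p^n:xM'=0\}$. By Lemma \ref{lemmabasic}(a),
\begin{equation}\label{eqinL}
\P(x\in L)\le p^{t-n}\prod_{j\le n-t}f_j(x).
\end{equation}
Hence $\E|L|\le1+p^t(1+\Delta)$. The variable $|L|-p^t$ is nonnegative, and is at least $p^t$ when $\dim L>t$. So $\P(\dim L>t)\le p^{-t}+\Delta$.

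Call $x\ne0$ \emph{bad} if $\wt_j(x)\le D$ for some $j>n-t$. For such an $x$,
\[
(p\,\theta(D)-1)\prod_{j\le n-t}f_j(x)\le\prod_{j\le m}f_j(x)-1.
\]
By \eqref{eqinL}, the probability that $L$ contains a bad vector is at most $p^t\Delta/(p\,\theta(D)-1)$.

Now condition on an $M'$ for which $L$ has dimension $t$ and contains no bad vector. The columns of $M'$ are independent modulo $p$, so $\cok(M')\simeq\Z_p^t$. Let $\pi:\Z_p^n\to(\Z/q\Z)^t$ be the resulting surjection. Then $\cok(M)\otimes\Z/q\Z$ is the quotient of $(\Z/q\Z)^t$ by the $t+u$ independent random vectors $\pi(M_j)$, $j>n-t$.

Let $\chi$ be a nontrivial character of $(\Z/q\Z)^t$. Some power of $\chi\circ\pi$ has order $p$, and thus equals $v\mapsto\zeta_p^{x\cdot v}$ for a nonzero $x\in L$, where $\zeta_p$ is a primitive $p$th root of unity. Since $x$ is not bad, for each $j>n-t$ we have $\chi(\pi(v_{jl}))\ne1$ for more than $D$ values of $l$. By \eqref{eqfourier}, $|\E\chi(\pi(M_j))|\le e^{-\eps D/q^2}$. By Fourier inversion, $\pi(M_j)$ is within $q^te^{-\eps D/q^2}$ of uniform in total variation. If $H_t$ is a Haar-random $t\times(t+u)$ matrix, we conclude that
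\[
\big|\P(\cok(M)\simeq B)-\P(\cok(H_t)\simeq B)\big|
\le p^{-t}+\Delta+\frac{p^t\Delta}{p\,\theta(D)-1}+(t+u)q^te^{-\eps D/q^2}.
\]
Let $n\to\infty$, then $D\to\infty$, then $t\to\infty$, and apply Theorem \ref{thmWood} to $H_t$.
\end{proof}

\subsection{Eliminating rows and columns}

\begin{lemma}\label{lemmaschur}
Let $M$ be a random matrix over $\Z_p$ with independent entries. Let $A$ be a square submatrix in a fixed position, and let $I_0$ and $J_0$ be sets of rows and of columns that do not meet $A$. Condition on all entries of $M$ that share a row or column with $A$, and let $\kappa$ be the corank of $A$. Suppose that $A$ acquires full column rank when the rows $I_0$ are adjoined, and full row rank when the columns $J_0$ are adjoined.

Then there are $I\subseteq I_0$ and $J\subseteq J_0$ of size $\kappa$ such that, after also conditioning on the rows $I$ and the columns $J$,
\[
\cok(M)\simeq\cok(X+Y).
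\]
Here $X$ is the submatrix of entries not conditioned on, which keeps its original distribution, and $Y$ is deterministic.
\end{lemma}

\begin{proof}
Modulo $p$, operations among the rows of $A$ and among the columns of $A$ bring it to the form $\operatorname{diag}(\mathrm{Id},0_\kappa)$. By hypothesis, its last $\kappa$ rows then have rank $\kappa$ on $J_0$, and its last $\kappa$ columns have rank $\kappa$ on $I_0$. Choose $J$ and $I$ giving invertible $\kappa\times\kappa$ blocks $Q_1$ and $Q_2$. This choice uses only entries already conditioned on. The submatrix $A'$ obtained by adjoining $I$ and $J$ to $A$ is equivalent modulo $p$ to
\[
\begin{pmatrix}\mathrm{Id}&0&*\\0&0&Q_1\\ *&Q_2&*\end{pmatrix},
\]
so it is invertible over $\Z_p$ whatever the entries in $I\times J$ are. Permute rows and columns to write $M=\left(\begin{smallmatrix}A'&U\\V&X\end{smallmatrix}\right)$. Then $\cok(M)\simeq\cok(X-V(A')^{-1}U)$.
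\end{proof}

Translation preserves balancedness, so $X+Y$ has independent entries and is $\eps$-balanced wherever $X$ is.

\section{Proof of Theorem \ref{thmdependent}}\label{sectdense}

\subsection{Overview}

We show that $\Delta\to0$. Write $a=a_n$, $b=b_n$, $k=n-a-b$ and $r=m-b$. Then
\[
r\ge a+k,\qquad n_j\ge b+k,\qquad k\to\infty.
\]
Let $P(x)=\prod_j\theta(\wt_j(x))$, so that
\begin{equation}\label{eqDelta}
\Delta=\sum_{x\ne0}\big(p^uP(x)-p^{-n}\big).
\end{equation}
Let $\nu(x)$ be the number of $j$ with $\wt_j(x)>0$, that is, with $x\notin W_j^\perp$. A nonzero $x$ has $x\cdot g_i\ne0$ for some $i$, and $g_i$ lies in at least $r$ of the $W_j$. Therefore
\begin{equation}\label{eqnu}
\nu(x)\ge r\quad\text{and}\quad P(x)\le\gamma^{\nu(x)}\qquad(x\ne0).
\end{equation}

We sort the vectors $x$ into three types. Since $k$ may grow arbitrarily slowly, the sorting is done twice: once in $\F_p^n$, and once in a subspace whose size is controlled by $r$ alone.

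\begin{definition}
A subspace $Y\subseteq\F_p^n$ is \emph{$N$-bounded} if $\dim Y\le N$ and $Y\subseteq W_j^\perp$ for all but at most $N$ values of $j$. Given such $Y$ and $N$, put $K=\lceil\log^2N\rceil$ and $\Lambda=\log^4N$. Column $j$ is \emph{light} for $x$ if $1\le\wt_j(x)\le K$, and \emph{heavy} if $\wt_j(x)>K$. Let $\ell(x)$ and $h(x)$ count the light and heavy columns. A nonzero $x\in Y$ is
\begin{itemize}
\item \emph{regular} if $h(x)\ge r$;
\item \emph{damped} if $h(x)<r$ and $\ell(x)>\Lambda(r-h(x))$;
\item \emph{exceptional} if $h(x)<r$ and $\ell(x)\le\Lambda(r-h(x))$.
\end{itemize}
\end{definition}

\subsection{Bounding the three types}

\begin{lemma}\label{lemmatypes}
Let $Y$ be $N$-bounded, with $N$ larger than a suitable constant.
\begin{enumerate}
\item[(a)] For $x\in Y$, the product of the $f_j(x)$ over heavy columns is at most $e^{1/N}$. Moreover, $P(x)\le2p^{-r}$ if $x$ is regular, and $P(x)\le2p^{-r}\gamma^{\Lambda/2}$ if $x$ is damped.
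\item[(b)] For each $j$, the vectors $x\in Y$ with $\wt_j(x)\le K$ induce at most $(pN)^K$ distinct linear forms on $W_j$.
\item[(c)] There are at most $\exp(C\log^8N)$ exceptional vectors in $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) There are at most $N$ heavy columns, and each has $f_j(x)\le1+p\rho^K\le1+N^{-2}$. This proves the first claim and gives $P(x)\le2p^{-h(x)}\gamma^{\ell(x)}$. For regular $x$ this is at most $2p^{-r}$. For damped $x$ it is at most $2p^{-r}(p\gamma^\Lambda)^{r-h(x)}\le2p^{-r}\gamma^{\Lambda/2}$.

(b) Among the linear forms $x\mapsto x\cdot v_{jl}$ on $Y$, choose at most $N$ that span the rest. Their values determine the restriction of $x$ to $W_j$, and at most $K$ of these values are nonzero. There are at most $(1+(p-1)N)^K\le(pN)^K$ such lists of values.

(c) Fix $I\subseteq[n]$ with $|I|\le N$ such that $x\mapsto(x\cdot g_i)_{i\in I}$ is injective on $Y$. Let $x$ be exceptional, and let $I_x=\{i\in I:x\cdot g_i\ne0\}$. For $i\in I_x$, every column with $g_i\in W_j$ is light or heavy. So $g_i\in W_j$ for at least $r-h(x)\ge1$ light columns $j$, and these make up at least a fraction $1/\Lambda$ of all light columns. By averaging, for any subset of $I_x$ there is a light column $j$ such that $W_j$ contains at least a fraction $1/\Lambda$ of the corresponding $g_i$.

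Let $s=\lfloor\Lambda\log N\rfloor+1$, so that $N(1-1/\Lambda)^s<1$. Choosing greedily, we find light columns $j_1,\ldots,j_s$, possibly with repetition, such that each $g_i$ with $i\in I_x$ lies in one of $W_{j_1},\ldots,W_{j_s}$. These columns and the restrictions of $x$ to their subspaces determine $x$. Indeed, for $i\in I$, the value $x\cdot g_i$ can be read off if $g_i$ lies in one of the subspaces, and it is zero otherwise. By (b), the number of exceptional vectors is at most $(N(pN)^K)^s\le\exp(C\log^8N)$.
\end{proof}

The next lemma disposes of the vectors that are seen by very few columns.

\begin{lemma}\label{lemmafew}
Let $\mathcal X=\{x\ne0:\nu(x)\le\log^9m\}$. Then $\sum_{x\in\mathcal X}P(x)\to0$.
\end{lemma}

\begin{proof}
We may suppose that $\mathcal X$ is nonempty, so $a<r\le\log^9m$ by \eqref{eqnu}. For large $n$ we have $(a+1)\log^9m<m$. Hence any $a+1$ elements of $\mathcal X$ lie in a common $W_j^\perp$, which has dimension at most $a$. Thus $\mathcal X$ spans a space of dimension at most $a$, and its elements with $\nu(x)>r^2$ contribute at most $p^a\gamma^{r^2}\le p^r\gamma^{r^2}$.

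Let $Y$ be the span of the remaining elements of $\mathcal X$. It has a basis of at most $a$ vectors with $\nu(x)\le r^2$, so it is $r^3$-bounded. Lemma \ref{lemmatypes} with $N=r^3$ and \eqref{eqnu} give
\[
\sum_{x\in Y\setminus\{0\}}P(x)\le2p^{a-r}+\exp(C\log^8r)\gamma^r.
\]
All these bounds tend to zero, because $r\ge r-a\ge k\to\infty$.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem \ref{thmdependent}]
Take $Y=\F_p^n$ and $N=m$, and split \eqref{eqDelta} by type.

A damped vector has a light column, and a linear form on $W_j$ has at most $p^a$ extensions to $\F_p^n$. By Lemma \ref{lemmatypes}(a) and (b), the sum of $P(x)$ over damped vectors is at most
\[
m(pm)^Kp^a\cdot2p^{-r}\gamma^{\Lambda/2}\le\exp(C\log^3m-c\log^4m)\to0.
\]
By Lemma \ref{lemmatypes}(c) and \eqref{eqnu}, the sum of $P(x)$ over exceptional vectors outside $\mathcal X$ is at most $\exp(C\log^8m)\gamma^{\log^9m}\to0$. Lemma \ref{lemmafew} covers those inside $\mathcal X$.

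If $x$ is regular, at most $m-r=b$ columns are not heavy. Pad the list of their factors $f_j(x)$ with ones to length $b$ and apply the inequality of arithmetic and geometric means. With Lemma \ref{lemmatypes}(a), this gives
\[
\prod_{j=1}^mf_j(x)\le e^{1/m}\Big(1+\frac1b\sum_{j=1}^m\big(f_j(x)^b-1\big)\Big).
\]
For uniform $x\in\F_p^n$, the vector $(x\cdot v_{jl})_l$ is uniform in $\F_p^{n_j}$. By Lemma \ref{lemmabasic}(c), the regular vectors therefore contribute to $\Delta$ at most
\begin{equation}\label{eqregular}
e^{1/m}-1+\frac{C}{b}\sum_{j=1}^m\big(p^{b-n_j}+e^{-cn_j}\big).
\end{equation}
Each summand is at most $2e^{-ck}$, so \eqref{eqregular} is $O(1/m+e^{-ck})$ when $b\ge n/4$. Suppose that $b<n/4$. There are at most $nb$ pairs $(i,j)$ with $g_i\notin W_j$, and a column with $n_j<n/2$ accounts for more than $n/2$ of them. So there are at most $2b$ such columns. The summand of every other column is at most $2e^{-cn}$. Hence \eqref{eqregular} is $O(1/m+e^{-ck})$ in this case too.

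Thus $\Delta\to0$, and Proposition \ref{propcriterion} applies.
\end{proof}

\section{Proof of sufficiency in Theorem \ref{thmband}}\label{sectband}

\subsection{Overview}

Together, the two conditions of Theorem \ref{thmband} say that $n\gamma^{2w_n}\to0$. This forces $w_n\to\infty$, and it remains true when $w_n$ is replaced by $\lfloor\min\{w_n,n/2\}\rfloor$. So it is enough to prove the following.

\begin{proposition}\label{propband}
For each $B$ there is a function $\eta(w)$, tending to $0$ as $w\to\infty$, with the following property. If $1\le w\le n/2$ is an integer and $M$ is balanced on the band $|i-j|\le w$, then
\[
|\P(\cok(M)\simeq B)-\mu_u(B)|\le Cn\gamma^{2w}+\eta(w).
\]
\end{proposition}

We may assume that $w$ is large. Let $M[s,t]$ be the top left $s\times t$ submatrix of $M$, and let $\kappa_s$ be the corank of $M[s,s]$, with $\kappa_0=0$. For $1\le s\le n-w$, let $\mathcal E_s$ be the event that $M[s+w,s]$ and $M[s,s+w]$ both have rank $s$. For $s\le0$, let $\mathcal E_s$ be the sure event. We show that $\mathcal E_{s-w}$ keeps $\kappa_s$ small, and that a small $\kappa_s$ makes a later event $\mathcal E_j$ very unlikely to be the first that fails. On $\mathcal E_{n-w}$, Lemma \ref{lemmaschur} reduces $M$ to its bottom right corner.

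\subsection{Bounding a local sum}

Let $\mathcal V_t$ be the set of $z=(z_0,\ldots,z_t)\in\F_p^{t+1}$ with $z_0=1$. Define
\[
U_t(z)=\prod_{i=0}^t\theta(|z_{[0,i]}|),\qquad
S(t)=\sum_{z\in\mathcal V_t}\ \prod_{i=0}^{t+w}\theta(|z_{[i-2w,i]}|).
\]

\begin{lemma}\label{lemmaprefix}
For all $t\ge0$, we have $\sum_{z\in\mathcal V_t}U_t(z)\le C$.
\end{lemma}

\begin{proof}
Define $\phi(1)=1$ and
\[
\frac{\phi(h+1)}{\phi(h)}=\frac{1-\theta(h)}{(p-1)\theta(h+1)}\qquad(h\ge1).
\]
These ratios are positive and equal to $1+O(\rho^h)$, so $\phi(h)\ge c$ for all $h$. By construction,
\[
\theta(h)\phi(h)+(p-1)\theta(h+1)\phi(h+1)=\phi(h).
\]
Summing over the last coordinate shows that $\sum_{z\in\mathcal V_t}\phi(|z|)U_t(z)$ is independent of $t$. At $t=0$ it equals $\theta(1)$.
\end{proof}

\begin{lemma}\label{lemmalocal}
We have $S(t)\le C\gamma^w$ for $0\le t\le w$, and $S(2w)\le C\gamma^{2w}$.
\end{lemma}

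\begin{proof}
If $t\le w$, then every window $[i-2w,i]$ in $S(t)$ contains $0$. The summand is at most $U_t(z)\gamma^w$, and Lemma \ref{lemmaprefix} applies.

For $t=2w$ the summand is $U_{2w}(z)V(z)$, where $V(z)=\prod_{l=1}^w\theta(|z_{[l,2w]}|)$. Put $K=\lceil\log^2w\rceil$, so that $\theta(K)^l\le2p^{-l}$ for $0\le l\le w$. Fix a constant $h_0$ with $\theta(h_0)<\gamma$. Let $\sigma$ be the last index with $z_\sigma\ne0$. Let $\lambda$ be the largest $l\ge1$ with $|z_{[l,2w]}|\ge K$, or $0$ if there is none.

\textbf{Case 1:} $\lambda\ge w$. Here $V(z)\le2p^{-w}\le2\gamma^{2w}$, so these $z$ contribute at most $C\gamma^{2w}$ by Lemma \ref{lemmaprefix}.

\textbf{Case 2:} $\sigma<w/2$ and $|z|<h_0$. Here $U_{2w}(z)\le\gamma^{2w}$ and $V(z)\le\gamma^\sigma$. The contribution is at most
\[
\gamma^{2w}\sum_{\sigma\ge0}(p(\sigma+1))^{h_0}\gamma^\sigma\le C\gamma^{2w}.
\]

\textbf{Case 3:} $\lambda<w$, and either $\sigma\ge w/2$ or $|z|\ge h_0$. Bound the factors of $U_{2w}$ with $i>\lambda$ by $\gamma$, the factors of $V$ with $l\le\lambda$ by $\theta(K)$, and the other factors of $V$ by $1$. This gives
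\[
U_{2w}(z)V(z)\le2\,U_\lambda(z_{[0,\lambda]})\,\gamma^{2w}(p\gamma)^{-\lambda}.
\]
We can always save an exponential factor.
\begin{itemize}
\item If $\lambda\ge w/4$, then $(p\gamma)^{-\lambda}\le p^{-w/8}$.
\item If $\lambda<w/4$ and $\sigma\ge w/2$, then the factors of $V$ with $w/4\le l\le w/2$, which we bounded by $1$, are at most $\gamma$.
\item If $\lambda<w/4$ and $\sigma<w/2$, then $|z|\ge h_0$. The factors of $U_{2w}$ with $i\ge w$, which we bounded by $\gamma$, are at most $\theta(h_0)$.
\end{itemize}
Thus the summand is at most $Ce^{-cw}\gamma^{2w}U_\lambda(z_{[0,\lambda]})$. As $|z_{[\lambda+1,2w]}|<K$, there are at most $w(2pw)^K=e^{o(w)}$ choices for $\lambda$ and $z_{[\lambda+1,2w]}$. Summing over $z_{[0,\lambda]}$ with Lemma \ref{lemmaprefix} shows that this case contributes $o(\gamma^{2w})$.
\end{proof}

\subsection{Bounding the first failure}

\begin{lemma}\label{lemmacorank}
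For $0\le s\le n$, we have $\E(p^{\kappa_s}\mathbf 1_{\mathcal E_{s-w}})\le C$.
\end{lemma}

\begin{proof}
By Lemma \ref{lemmabasic}(a) and (c), the kernel modulo $p$ of a square matrix of any size with independent $\eps$-balanced entries has expected cardinality at most $C$. If $s\le w$, then $M[s,s]$ is such a matrix. If $s>w$, then on $\mathcal E_{s-w}$ we apply Lemma \ref{lemmaschur} to $M[s,s]$, with $A=M[s-w,s-w]$ and with $I_0,J_0$ the remaining rows and columns. All of $I_0\times J_0$ lies in the band. So, conditionally, $\kappa_s$ is the corank of a square matrix $X+Y$ with independent $\eps$-balanced entries.
\end{proof}

\begin{lemma}\label{lemmafailure}
With probability at least $1-C(w\gamma^w+n\gamma^{2w})$, all of $\mathcal E_1,\ldots,\mathcal E_{n-w}$ hold.
\end{lemma}

\begin{proof}
Fix $1\le j\le n-w$ and $0\le t<j$, and put $s=j-t-1$. We claim that $\mathcal E_j$ is the first event to fail with probability at most $CS(t)$. Transposing $M[n,n]$ exchanges the two rank conditions, so it suffices to treat the failure of $M[j+w,j]$ to have rank $j$. On $\mathcal E_{j-1}$ the first $j-1$ columns of this matrix are independent. So such a failure produces $y\in\F_p^j$ with
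\begin{equation}\label{eqrelation}
y_j=1,\qquad M[j+w,j]\,y=0.
\end{equation}

Condition on the first $s$ rows and the first $s$ columns of $M$. These determine $\kappa_s$ and whether $\mathcal E_{s-w}$ holds. Write $z_l=y_{j-l}$ for $0\le l\le t$, so that $z\in\mathcal V_t$. For each $z$, the first $s$ equations in \eqref{eqrelation} have at most $p^{\kappa_s}$ solutions $(y_1,\ldots,y_s)$, and these solutions are determined by the conditioning.

Fix one such $y$. The remaining equations come from the rows $j+w-i$ with $0\le i\le t+w$, and they are conditionally independent. The position $(j+w-i,\,j-l)$ lies in the band exactly when $i-2w\le l\le i$. By Lemma \ref{lemmabasic}(a), the equation of row $j+w-i$ holds with probability at most $\theta(|z_{[i-2w,i]}|)$. Hence \eqref{eqrelation} is solvable with conditional probability at most $p^{\kappa_s}S(t)$. A first failure at $j$ requires $\mathcal E_{s-w}$, so Lemma \ref{lemmacorank} proves the claim.

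Take $t=\min\{j-1,w\}$ for $j\le2w$ and $t=2w$ for $j>2w$. Summing over $j$ and using Lemma \ref{lemmalocal} finishes the proof.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Proposition \ref{propband}]
By Lemmas \ref{lemmacorank} and \ref{lemmafailure} and Markov's inequality, outside an event of probability $C(w\gamma^w+n\gamma^{2w}+p^{-w/2})$ we have both $\mathcal E_{n-w}$ and $\kappa_{n-w}\le w/2$. These two conditions depend only on the first $n-w$ rows and the first $n-w$ columns. When they hold, apply Lemma \ref{lemmaschur} to $M$ with $A=M[n-w,n-w]$. Conditionally, $\cok(M)$ is the cokernel of an $n'\times(n'+u)$ matrix with independent entries, where $n'=w-\kappa_{n-w}\ge w/2$.

This matrix is a translate of a submatrix of the bottom right $w\times(w+u)$ corner of $M$. It therefore has at most $u$ degenerate entries in each row and column. The implication (1)$\Rightarrow$(2) of Theorem \ref{mainthm}, proved in Section \ref{sectdense}, shows that its cokernel is isomorphic to $B$ with probability $\mu_u(B)+o(1)$, uniformly as $w\to\infty$.
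\end{proof}

\section{Proof of sufficiency in Theorem \ref{thmminimal}}\label{sectsparse}

\subsection{Overview}

Write $\beta=1-\eps$, and note that $\gamma^2\le\beta\le\gamma$. When $\beta<p^{-1/2}$, an $\eps$-universal band has too many entries for Theorem \ref{thmminimal}. We instead cut a narrow band into short pieces and attach them to a wider band that occupies few rows and columns. Eliminating the pieces will leave only the wider band.

Let $w$ and $R$ be positive integers. A \emph{cell} is a set of $w^2+(R+4)w$ indices of three kinds:
\begin{itemize}
\item the \emph{core}, consisting of the integers $1,\ldots,w^2$;
\item the \emph{ports}, consisting of the integers in $[1-w,0]\cup[w^2+1,w^2+w]$ and the pairs in $(\Z/w\Z)\times[R]$;
\item $2w$ further indices, called \emph{spares}.
\end{itemize}
A core index $i$ is \emph{linked} to the $2w+1$ integers $j$ with $|i-j|\le w$, and to the $R$ pairs with first coordinate $i\bmod w$.

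\subsection{Bounding the failure probability of a cell}

\begin{lemma}\label{lemmacell}
There is a constant $R$ such that the following holds for all large $w$. Let $Q$ have independent entries, with rows indexed by the core and columns indexed by the core and the ports. Suppose that $Q_{ij}$ is $\eps$-balanced whenever $i$ is linked to $j$. Then the rows of $Q$ are dependent modulo $p$ with probability at most $Cw^2\beta^{2w}$.
\end{lemma}

\begin{proof}
We sum $\P(xQ=0)$ over nonzero $x\in\F_p^{w^2}$. This probability is a product over columns. Say that a column \emph{sees} $x$ if it is linked to an index in the support of $x$; its factor is then at most $\beta$. Cut the core into $w$ intervals of length $w$. Any two indices in one interval are linked, and the indices in an interval are distinct modulo $w$. Let $\sigma$ be the difference between the largest and smallest indices in the support of $x$, and take $\tau$ from Lemma \ref{lemmabasic}(b).

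\textbf{Case 1:} $x$ has more than $\tau w$ nonzero coordinates in some interval. Then at least $R\tau w$ of the columns indexed by pairs see $x$. If $x$ restricts to $z$ on an interval, then each of the $w$ columns indexed by that interval has factor at most $\theta(|z|)$. By Lemma \ref{lemmabasic}(c), these $x$ contribute at most
\[
\beta^{R\tau w}\Big(\sum_{z\in\F_p^w}\theta(|z|)^w\Big)^w\le(C\beta^{R\tau})^w,
\]
with $C$ independent of $R$. This is at most $\beta^{2w}$ for large $R$.

\textbf{Case 2:} $\sigma<w$. Then $x$ is seen by $2w+1+\sigma$ columns indexed by integers and by $R|x|$ columns indexed by pairs. There are at most $w^2$ choices for the first index of the support, so the contribution is at most
\[
w^2\sum_{\sigma\ge0}\beta^{2w+1+\sigma}(1+p\beta^R)^{\sigma+1}.
\]
This is at most $Cw^2\beta^{2w}$ once $R$ is so large that $\beta(1+p\beta^R)<1$.

\textbf{Case 3:} neither case holds. Suppose that the support meets exactly $s\ge1$ intervals. At least $sw$ columns see $x$. Since $\sigma\ge w$, at least $3w$ columns see $x$. So the number of such columns is at least $\frac13sw+\frac23\cdot3w$. By Lemma \ref{lemmabasic}(b), there are at most $(w\beta^{-w/4})^s$ such vectors. Their total contribution is at most
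\[
\beta^{2w}\sum_{s\ge1}(w\beta^{w/12})^s=o(\beta^{2w}).\qedhere
\]
\end{proof}

\subsection{Completing the proof}

Fix $R$ as in Lemma \ref{lemmacell}, and let $w$ be large with $w^4\le n$. Partition $[n]$ into $T$ cells and a remainder smaller than one cell. Let $\Gamma_t$ consist of the ports and spares of the $t$th cell, and add the remainder to $\Gamma_T$. Let $Z_n$ consist of
\begin{enumerate}
\item the positions $(i,j)$ and $(j,i)$, whenever $i$ is a core index linked to $j$ in the same cell;
\item the blocks $\Gamma_t\times\Gamma_{t'}$ with $|t-t'|\le1$;
\item all positions in the last $u$ columns.
\end{enumerate}
In (1), each cell has $(2w+1+R)w^2$ positions in core rows and $O(w^2)$ in port rows. In (2) there are $O(Tw^2+w^4)$ positions. As $Tw^2\le n$, there is a constant $C_0$ such that
\[
|Z_n|\le(2w+C_0)n.
\]

\begin{proof}[Proof of sufficiency in Theorem \ref{thmminimal}]
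Suppose that $n\beta^{d_n}\to0$. By decreasing $d_n$, we may also assume that $d_n=O(\log n)$. For large $n$, use the pattern above with $w=\lfloor(d_n-C_0)/2\rfloor$, and for the remaining $n$ use the empty pattern. Then $|Z_n|\le nd_n$, $w\to\infty$ and $n\beta^{2w}\to0$.

Let $M$ be balanced on $Z_n$. We eliminate the cores one at a time. Before step $t$, conditionally on the entries examined so far, we have a matrix with the same cokernel as $M$. Its entries are independent translates of the corresponding entries of $M$, and it retains all rows and columns of cells $t,\ldots,T$. Let $A$ be its submatrix indexed by the core of cell $t$, and let $I_0$ and $J_0$ be the ports of that cell. By Lemma \ref{lemmacell}, applied to the core rows and to the core columns, the hypothesis of Lemma \ref{lemmaschur} fails with conditional probability at most $Cw^2\beta^{2w}$. When it holds, that lemma removes the core along with equally many port rows and port columns of cell $t$, which completes the step.

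All $T$ steps succeed with probability at least $1-Cn\beta^{2w}$. In that event we are left with an $n'\times(n'+u)$ matrix with conditionally independent entries. From each $\Gamma_t$ it has equally many rows and columns, and at least $2w$ of each, since spares are never removed. Order the rows and columns by $t$, keeping the last $u$ columns at the end. By (2) and (3), the matrix is then balanced on the band $|i-j|\le2w$. Also $4w\le2wT\le n'\le n$ for large $n$. Proposition \ref{propband} and the inequality $\gamma^2\le\beta$ now give
\[
|\P(\cok(M)\simeq B)-\mu_u(B)|\le Cn\beta^{2w}+Cn\gamma^{4w}+\eta(2w)\to0.\qedhere
\]
\end{proof}

\section{Necessity of the conditions}\label{sectnecessity}

Recall that $\cok(M)=0$ exactly when the rows of $M$ are independent modulo $p$. For a Haar matrix this has probability $\prod_{i=0}^{n-1}(1-p^{i-m})$, which tends to $\mu_u(0)$. The two computations with Haar entries below are those of \cite[Proposition 2.3]{KLY24} and \cite[Theorem 2.6]{JKLY26}, carried out for general $u$.

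\begin{proof}[Proof of necessity in Theorem \ref{mainthm}]
Suppose that $n-a_n-b_n\le k$ for a fixed integer $k\ge0$ and infinitely many $n$. For large such $n$, choose $1\le a\le a_n$ and $1\le b\le b_n$ with $a+b=n-k$. Let $M$ have an $a\times b$ block of zeros and independent Haar entries elsewhere. Exposing first the rows that meet the block gives
\[
\P(\cok(M)=0)=\prod_{i=0}^{a-1}(1-p^{i+b-m})\prod_{i=a}^{n-1}(1-p^{i-m}).
\]
No factor exceeds its counterpart for a Haar matrix. At $i=a-1$, the ratio of the two factors is at most $(1-p^{-k-u-1})/(1-p^{-k-u-2})<1$. So this probability does not tend to $\mu_u(0)$.
\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{thmminimal}]
Let $Z_n$ be $\eps$-universal, with $k_i$ positions in row $i$. Let $M$ be zero outside $Z_n$. On $Z_n$, let each entry independently be $0$ with probability $1-\eps$, and otherwise uniform in $\{1,\ldots,p-1\}$. These entries are $\eps$-balanced because $\eps\le1-1/p$. A zero row makes $\cok(M)$ infinite, while $\mu_u$ is a probability measure on finite groups. Hence the probability $\prod_i(1-(1-\eps)^{k_i})$ of having no zero row tends to $1$. By convexity,
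\begin{equation}\label{eqzerorows}
n(1-\eps)^{|Z_n|/n}\le\sum_{i=1}^n(1-\eps)^{k_i}\to0.
\end{equation}
If $|Z_n|\le nd_n$, this gives $n(1-\eps)^{d_n}\to0$.
\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{thmband}]
Suppose that the bands are $\eps$-universal, and write $w=\lfloor w_n\rfloor$. As $|Z_n|\le(2w+1)n$, \eqref{eqzerorows} gives $n(1-\eps)^{2w}\to0$. In particular, $w\to\infty$.

Now let $M$ have independent Haar entries in the band and zeros outside it. Modulo $p$, row $i$ is uniform in a subspace $U$. Both $U$ and the span $V$ of the earlier rows are supported on the first $\min\{i+w,m\}$ coordinates. If the earlier rows are independent, then row $i$ lies in $V$ with probability
\[
\frac{|U\cap V|}{|U|}=\frac{|V|}{|U+V|}\ge p^{-\min\{w+1,\,m-i+1\}}.
\]
Suppose that $np^{-w}\ge\delta>0$ for infinitely many $n$. Along these $n$ we have $w=O(\log n)$, and for large such $n$,
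\[
\P(\cok(M)=0)\le(1-p^{-w-1})^{m-w}\prod_{l=u+1}^w(1-p^{-l})\le e^{-\delta/p}\mu_u(0)+o(1).
\]
This contradicts $\eps$-universality, so $np^{-w}\to0$.
\end{proof}

\end{document}
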